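# A short proof of the Peng–Schick theorem on empirical likelihood with many estimated constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng and Schick proved that the empirical log-likelihood ratio is asymptotically normal when the constraints are estimated and their number $m$ grows with the sample size $n$. We give a short, self-contained proof under exactly their hypotheses. It uses no Lagrange multiplier, no convex hull argument and no previously established central limit theorem. For known constraints, the same method replaces three of their theorems by one stronger theorem. Under their fourth-moment condition, for example, $m^4=o(n)$ improves to $m^2=o(n)$.

## 1. Results and background

For $x_1,\dots,x_n\in\mathbb R^m$, define
$$
L(x_1,\dots,x_n)=-2\log\sup\Big\{\prod_{j=1}^n n\pi_j:\ \pi_j\ge0,\ \sum_j\pi_j=1,\ \sum_j\pi_jx_j=0\Big\}.
$$
Weights satisfying these constraints are called *feasible*, and $L=\infty$ if there are none. Applying the same invertible linear map to every $x_j$ leaves $L$ unchanged.

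We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $E[X;B]=E[X1_B]$. Limits are taken as $n\to\infty$, and dependence on $n$ is suppressed.

Let $Z,Z_1,\dots,Z_n$ be i.i.d. and let $m=m_n\to\infty$. Let $w=w_n$ be a measurable $\mathbb R^m$-valued function with $Ew(Z)=0$ and finite covariance matrix $W=E\,w(Z)w(Z)^\top$. Call $W$ *regular* if its eigenvalues are bounded away from $0$ and $\infty$, uniformly in $n$. Call a sequence of real functions $f=f_n$ *Lindeberg* if
$$
E\big[f(Z)^2;\ |f(Z)|>\varepsilon\sqrt n\big]\to0\qquad\text{for every }\varepsilon>0.
$$

The main theorem of Peng and Schick is the following.

**Theorem A** ([1, Theorem 7.4]). *Let $W$ be regular, and let $\hat w$ be an estimator of $w$ such that*
$$
\max_j|\hat w(Z_j)|=o_p(\sqrt n/m),\tag{1}
$$
$$
\Big\|\frac1n\sum_j\hat w(Z_j)\hat w(Z_j)^\top-W\Big\|=o_p(m^{-1/2}),\tag{2}
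$$
$$
\Big|\frac1{\sqrt n}\sum_j\big(\hat w(Z_j)-v(Z_j)\big)\Big|=o_p(1),\tag{3}
$$
*where $v=v_n$ is measurable, $Ev(Z)=0$, and $|v|$ is Lindeberg. Suppose that the covariance matrix $U$ of $W^{-1/2}v(Z)$ satisfies $\|U\|=O(1)$ and $m=O(\operatorname{tr}U^2)$. Then*
$$
\frac{L(\hat w(Z_1),\dots,\hat w(Z_n))-\operatorname{tr}U}{\sqrt{2\operatorname{tr}U^2}}\Rightarrow N(0,1).
$$

### Previous work

The fixed-dimensional theory is due to Owen [3]. Hjort, McKeague and Van Keilegom [4] treated estimated constraints in fixed dimension. They also treated known constraints in growing dimension, requiring $m^3=o(n)$ in the bounded case. Chen, Peng and Qin [5] allowed $m$ to approach the order $n^{1/2}$ under a factor-type model with higher moments.

Without such a model, Theorems 7.1–7.3 of [1] give $(L-m)/\sqrt{2m}\Rightarrow N(0,1)$ for known $w$ and regular $W$ under either of the following conditions:

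- **(a)** $m|w|$ is Lindeberg.
- **(b)** $E|w(Z)|^r=O(m^{r/2})$ and $m^{2r/(r-2)}=o(n)$ for some $2<r\le4$.

The simplest proof of Theorem A that I know of is the original one. It has four steps:

1. Show by an anti-concentration inequality that the origin is interior to the convex hull of the data.
2. Invoke Owen's existence theorem for the Lagrange multiplier, and bound the multiplier.
3. Expand the multiplier from its implicit equation, and substitute the expansion into the likelihood.
4. Apply a limit theorem for quadratic forms from the separate paper [2], which rests on the martingale central limit theorem.

### What is new

Steps 1–3 are replaced by one explicit two-sided inequality (Lemma 1), whose proof never looks for the optimal weights. The result needed in step 4 is proved directly (Lemma 2) by removing a single observation. Apart from elementary inequalities, the only outside tools are Lévy's continuity theorem and Slutsky's lemma. **Sections 2–4 contain the entire proof of Theorem A.**

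Section 5 uses the same two lemmas to prove the following result, which to my knowledge is new.

**Theorem B.** *Let $W$ be invertible and put $\xi=W^{-1/2}w(Z)$. If*
$$
\delta:=E\min\big(|\xi|^2,\ |\xi|^4/n\big)\to0,
$$
*then $\big(L(w(Z_1),\dots,w(Z_n))-m\big)/\sqrt{2m}\Rightarrow N(0,1)$.*

This contains both (a) and (b). It weakens the growth condition in (b) to $m^{r/(r-2)}=o(n)$.

### Credit for the ingredients

The trial weights in Lemma 1 are Owen's Euclidean likelihood weights [3]. Namkoong [6] recently used such weights for a multiplier-free analysis in fixed dimension, carried out for the Euclidean divergence. The lower bound in Lemma 1 is the easy half of the duality used in [4]. The point here is that these two bounds agree through third order, with a dimension-free remainder.

The statement of Lemma 2 is due to Peng and Schick [2]. Our proof uses the characteristic-function form of Stein's method [7], due to Tikhomirov [8].

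## 2. A two-sided bound for the likelihood

Given $x_1,\dots,x_n$, put
$$
s=\sum_jx_j,\qquad S=\sum_jx_jx_j^\top.
$$
When $S$ is invertible, also put
$$
q=s^\top S^{-1}s,\qquad a_j=x_j^\top S^{-1}s.
$$
Directly from these definitions,
$$
\sum_ja_j=\sum_ja_j^2=q,\qquad \sum_j(1-a_j)x_j=0.\tag{4}
$$

**Lemma 1.** *If $S$ is invertible and $\max_j|a_j|\le\frac12$, then*
$$
\Big|L-q-\frac23\sum_ja_j^3\Big|\le\sum_ja_j^4 .
$$
*In particular, $|L-q|\le2q\max_j|a_j|$.*

*Proof.* Any feasible weights satisfy $\sum_j\pi_j(1+a_j)=1$, so $\prod_jn\pi_j(1+a_j)\le1$ by the AM–GM inequality. On the other hand, (4) shows that the particular weights $\pi_j=(1-a_j)/(n-q)$ are feasible. They satisfy $n\pi_j\ge(1-a_j)e^{q/n}$, because $0<1-q/n\le e^{-q/n}$. Hence
$$
2\sum_j\log(1+a_j)\ \le\ L\ \le\ -2\sum_j\log(1-a_j)-2q.\tag{5}
$$
For $|t|\le\frac12$,
$$
\Big|\log(1+t)-t+\frac{t^2}2-\frac{t^3}3\Big|=\Big|\int_0^t\frac{u^3}{1+u}\,du\Big|\le\frac{t^4}2 .
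$$
By (4), both ends of (5) therefore lie within $\sum_j a_j^4$ of $q+\frac23\sum_j a_j^3$. The last assertion follows from $\sum_j a_j^2=q$. ∎

## 3. The squared length of a sum

**Lemma 2.** *For each $n$, let $X,X_1,\dots,X_n$ be i.i.d., centred, square-integrable vectors. Put $U=nEXX^\top$ and $\sigma^2=2\operatorname{tr}U^2$. Assume that*
$$
\|U\|=O(1),\qquad \sigma\to\infty,\qquad \operatorname{tr}U=O(\sigma^2),
$$
*and that $nE[|X|^2;|X|>\varepsilon]\to0$ for every $\varepsilon>0$. Then*
$$
\frac{|\sum_jX_j|^2-\operatorname{tr}U}{\sigma}\Rightarrow N(0,1).
$$

*Proof.* Let $\varepsilon=\varepsilon_n\to0$ so slowly that $\ell:=nE[|X|^2;|X|>\varepsilon]\to0$. For $k\le n$ and deterministic matrices $A$ with $\|A\|=O(1)$,
$$
E\Big|\sum_{j\le k}\big(X_j^\top AX_j-EX^\top AX\big)\Big|\le\|A\|\big(\varepsilon\sqrt{\operatorname{tr}U}+2\ell\big)=o(\sigma).\tag{6}
$$
To see this, split $X_j^\top AX_j$ according to whether $|X_j|\le\varepsilon$. Bound the first centred sum by its standard deviation and the second by the triangle inequality.

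By (6) with $A=I$, it suffices to prove
$$
T:=\frac1\sigma\sum_{i\ne j}X_i^\top X_j\Rightarrow N(0,1).
$$

*Remove one observation.* Put
$$
Y=\sum_{j<n}X_j,\qquad D=\frac{2X_n^\top Y}{\sigma},\qquad T_0=T-D.
$$
Both $Y$ and $T_0$ are measurable with respect to the $\sigma$-field $\mathcal F$ generated by $X_1,\dots,X_{n-1}$. Moreover,
$$
E[D\mid\mathcal F]=0,\qquad V:=\frac n2E[D^2\mid\mathcal F]=\frac{2\,Y^\top UY}{\sigma^2}.
$$
In particular, $EV=1-1/n$ and $ED^2\le2/n$. We claim that
$$
E|V-1|\to0,\qquad \rho:=\frac n2E\big[D^2\min(1,|D|)\big]\to0.\tag{7}
$$

Expand $Y^\top UY=\sum_{i,j<n}X_i^\top UX_j$. By (6), the diagonal part differs from its mean by $o(\sigma)$ in $L^1$. The off-diagonal terms with $i<j$ are centred and uncorrelated, each with variance $n^{-2}\operatorname{tr}U^4$. So the off-diagonal part has variance at most $2\operatorname{tr}U^4\le\|U\|^2\sigma^2$. Thus $E|V-EV|=O(1/\sigma)$, which proves the first claim.

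For the second claim, use $E[D^2\mid X_n]\le4\|U\||X_n|^2/\sigma^2$ on $\{|X_n|>\varepsilon\}$, and $|D|\le2\varepsilon|Y|/\sigma$ on its complement. Since $E|Y|^2\le\operatorname{tr}U$,
$$
\rho\le\frac{2\|U\|\ell}{\sigma^2}+E\Big[V\min\Big(1,\frac{2\varepsilon|Y|}\sigma\Big)\Big]
\le\frac{2\|U\|\ell}{\sigma^2}+E|V-1|+\frac{2\varepsilon\sqrt{\operatorname{tr}U}}\sigma\to0 .
$$

*Differentiate the characteristic function.* Let $\varphi(t)=Ee^{itT}$. By the symmetry of $T$ in the observations,
$$
\varphi'(t)=iE\big[Te^{itT}\big]=\frac{in}2E\big[D\,e^{itD}e^{itT_0}\big].
$$
Replace $e^{itD}$ by $1+itD$, using $|e^{iy}-1-iy|\le\min(2|y|,y^2)$, and condition on $\mathcal F$. Uniformly for bounded $t$,
$$
\varphi'(t)=-tE\big[Ve^{itT_0}\big]+O(\rho)=-t\varphi(t)+o(1).
$$
The last step uses (7) and $E|T-T_0|\le\sqrt{2/n}$. Hence $(e^{t^2/2}\varphi(t))'\to0$ locally uniformly. Since $\varphi(0)=1$, we get $\varphi(t)\to e^{-t^2/2}$, and Lévy's theorem applies. ∎

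## 4. Proof of Theorem A

Put
$$
x_j=(nW)^{-1/2}\hat w(Z_j),\qquad X_j=(nW)^{-1/2}v(Z_j).
$$
By linear invariance, the statistic in the theorem is $L=L(x_1,\dots,x_n)$. We have $E|\sum_j X_j|^2=\operatorname{tr}U=O(m)$. Regularity of $W$ therefore turns (1)–(3) into
$$
\max_j|x_j|=o_p(m^{-1}),\qquad\|S-I\|=o_p(m^{-1/2}),\qquad s=\sum_jX_j+o_p(1)=O_p(\sqrt m).
$$
So $S$ is invertible with probability tending to one, and $\|S^{-1}-I\|=o_p(m^{-1/2})$. It follows that
$$
\max_j|a_j|=o_p(m^{-1/2}),\qquad q=\Big|\sum_jX_j\Big|^2+o_p(\sqrt m)=O_p(m).
$$
Lemma 1 now gives
$$
L=\Big|\sum_jX_j\Big|^2+o_p(\sqrt m).
$$
The $X_j$ satisfy the hypotheses of Lemma 2. Indeed, $m=O(\sigma^2)$ gives $\sigma\to\infty$ and $\operatorname{tr}U=O(\sigma^2)$, and the tail condition holds because $|v|$ is Lindeberg and $\|W^{-1/2}\|=O(1)$. The remainder $o_p(\sqrt m)$ is $o_p(\sigma)$, so Slutsky's lemma completes the proof. ∎

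**Remark (the abstract theorems of [1]).** Let $T_{n1},\dots,T_{nn}$ be arbitrary, possibly dependent, random vectors, and put $x_j=T_{nj}/\sqrt n$. Conditions (A1)–(A4) of [1] say that, for some regular $W$,
$$
\max_j|x_j|=o_p(m^{-1/2}),\qquad |s|=O_p(\sqrt m),\qquad \|S-W\|=o_p(m^{-1/2}),
$$
$$
\sup_{|u|=1}\Big|\sum_j(u^\top x_j)^k\Big|=o_p\big(m^{(1-k)/2}\big)\qquad(k=3,4).
$$
Then $|S^{-1}s|=O_p(\sqrt m)$. Hence $\max_j|a_j|=o_p(1)$ and $\sum_ja_j^k=o_p(\sqrt m)$ for $k=3,4$. Lemma 1 yields
$$
L=s^\top W^{-1}s+o_p(\sqrt m).
$$
Theorem 6.2 of [1] is this expansion combined with Slutsky's lemma. So is the fixed-dimensional Theorem 6.1, where the fourth condition follows from the first three.

## 5. Known constraints: proof of Theorem B

Take $x_j=X_j=(nW)^{-1/2}w(Z_j)$, and let $X$ have the same law. Then
$$
nEXX^\top=I,\qquad\delta=nE\min(|X|^2,|X|^4).
$$

**Step 1: the case $\kappa:=nE|X|^4\to0$.** Since $nE[|X|^2;|X|>\varepsilon]\le\kappa/\varepsilon^2$, Lemma 2 gives $(|s|^2-m)/\sqrt{2m}\Rightarrow N(0,1)$. It remains to show that $L=|s|^2+o_p(\sqrt m)$.

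Markov's inequality gives $\sum_j|X_j|^4=o_p(1)$. With $H_j=X_jX_j^\top-I/n$, we have
$$
E\|S-I\|_F^2=nE\|H_1\|_F^2\le\kappa,
$$
so $\|S-I\|=o_p(1)$. Next,
$$
(S-I)s=\sum_{i\ne j}H_iX_j+\sum_j|X_j|^2X_j-\frac sn .
$$
Each of the three terms is $o_p(1)$:

- The vectors $H_iX_j$ and $H_kX_l$ are orthogonal in $L^2$ unless $\{i,j\}=\{k,l\}$. So the first term has second moment at most $2n^2E|H_1X_2|^2=2nE\|H_1\|_F^2\le2\kappa$.
- By Cauchy–Schwarz, the second term has norm at most $(\|S\|\sum_j|X_j|^4)^{1/2}$.
- The third term has second moment $m/n^2\le m^2/n=n(E|X|^2)^2\le\kappa$.

Therefore $h:=S^{-1}s-s=-S^{-1}(S-I)s=o_p(1)$, and
$$
q=|s|^2+s^\top h=|s|^2+o_p(\sqrt m).
$$

For a fixed vector $u$, expanding the fourth power gives $E(u^\top(s-X_j))^4\le(3+\kappa)|u|^4$. Since $X_j$ is independent of $s-X_j$,
$$
E\sum_j\big(X_j^\top(s-X_j)\big)^4\le(3+\kappa)\kappa\to0.
$$
Now write $a_j=X_j^\top(s-X_j)+|X_j|^2+X_j^\top h$. For each of these three terms, the sum over $j$ of the fourth powers is $o_p(1)$. Hence
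$$
\sum_ja_j^4=o_p(1),\qquad\Big|\sum_ja_j^3\Big|\le\Big(q\sum_ja_j^4\Big)^{1/2}=o_p(\sqrt m).
$$
In particular $\max_j|a_j|=o_p(1)$, and Lemma 1 gives $L=|s|^2+o_p(\sqrt m)$.

**Step 2: reduction to Step 1.** Take $n$ so large that $0<\delta<\frac12$. We have $P(|X|>1)\le\delta/n$. Using auxiliary independent uniform variables, enlarge $\{|X_j|>1\}$ to an event $B_j$ of probability exactly $\delta/n$, keeping the pairs $(X_j,1_{B_j})$ i.i.d. Then
$$
nE[|X_1|^2;B_1]\le nE[|X|^2;|X|>1]+nP(B_1)\le2\delta.
$$
Thus $b=E[X_1\mid B_1]$ satisfies $|b|^2\le2$.

Let $\tilde X_j=b$ on $B_j$ and $\tilde X_j=X_j$ otherwise. These vectors are i.i.d. and centred. With probability at least $1-\delta$, they equal the $X_j$ for all $j$. Moreover,
$$
nE|\tilde X_1|^4\le\delta+4\delta,\qquad C:=nE\tilde X_1\tilde X_1^\top\succeq(1-2\delta)I.
$$
So Step 1 applies to the vectors $C^{-1/2}\tilde X_j$, with $\kappa\le5\delta/(1-2\delta)^2\to0$. By linear invariance, their statistic equals $L(X_1,\dots,X_n)$ with probability tending to one. ∎

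**Recovering (a) and (b).** Let $W$ be regular, so that $|\xi|$ and $|w(Z)|$ are comparable uniformly in $n$. Under (a), splitting at $m|\xi|=\sqrt n$ gives
$$
\delta\le E\big[|\xi|^2;\ m|\xi|>\sqrt n\big]+m^{-2}E|\xi|^2=o(1)+1/m\to0.
$$
If instead $E|w(Z)|^r=O(m^{r/2})$ with $2<r\le4$, then $\min(t^2,t^4)\le t^r$ for $t\ge0$ gives
$$
\delta\le nE|X|^r=O\big(m^{r/2}n^{1-r/2}\big).
$$
This tends to zero when $m^{r/(r-2)}=o(n)$. Theorem B therefore contains Theorems 7.1–7.3 of [1]. It improves $m^4=o(n)$ to $m^2=o(n)$ for $r=4$, and $m^6=o(n)$ to $m^3=o(n)$ for $r=3$. No optimality of these rates is claimed.
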